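\documentclass[12pt, letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\def\eps{{\varepsilon}}

\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\avg}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
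\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kmt}{Koukoulopoulos--Maynard Theorem}
\newtheorem*{kmo}{Koukoulopoulos--Maynard Overlap Bound}
\newtheorem*{bhz}{Khintchine's Theorem for Self-Similar Measures}
\newtheorem*{dfi}{Duke--Friedlander--Iwaniec Bound}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark*}{Remark}

\title[The Duffin--Schaeffer dichotomy on fractals]{Counterexamples, random sampling, and a dimension threshold for the Duffin--Schaeffer dichotomy on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing

\begin{abstract}
  Mahler~(1984) asked how well the points of a fractal can be approximated by rationals. For monotonic approximating functions and self-similar measures, the answer is now known to be the one given by Khintchine's Theorem~(1924). We take up the problem without monotonicity, where the model is the dichotomy conjectured by Duffin and Schaeffer~(1941) and proved by Koukoulopoulos and Maynard~(2020), and we determine how small the dimension of a set can be if this dichotomy is to hold on it. The answer is $1/2$. In one direction, we give counterexamples for every measure of smaller dimension, and also for the middle-third Cantor set. In the other, we construct a probability measure on a compact set of Hausdorff dimension exactly $1/2$ that obeys the dichotomy for all approximating functions simultaneously.
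\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction and results}

How well can a typical real number be approximated by rationals? The answer depends on the measure that decides what is typical. Lebesgue measure is the classical choice, and for it the theory is complete, even when each denominator is assigned its own arbitrary tolerance. For measures living on fractals, a parallel theory has emerged under the assumption that the tolerance decreases as the denominator grows.

In this paper we drop that assumption. One is then free to pick the denominators after looking at the fractal, and a thin set might be expected to stand no chance. We find the dimension at which this expectation stops being correct.

\subsection{Lebesgue measure}

Let $\lambda$ be Lebesgue measure on $\TT=\RR/\ZZ$. By an \emph{approximating function} we mean any $\psi:\NN\to[0,1/2]$. Put
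\begin{equation*}
  A_q(\psi)=\set*{x\in\TT : \abs{qx-a}<\psi(q)\textrm{ for some }a\in\ZZ\textrm{ with }(a,q)=1}
\end{equation*}
and $W(\psi)=\limsup_{q\to\infty}A_q(\psi)$. The measure of $A_q(\psi)$ is $2\varphi(q)\psi(q)/q$, so the relevant series is
\begin{equation}\label{eq:series}
  \sum_{q=1}^\infty\frac{\varphi(q)\psi(q)}{q}.
\end{equation}
For non-increasing $\psi$ it converges or diverges together with $\sum_q\psi(q)$, and Khintchine~\cite{Kh} showed that this simpler series decides whether $W(\psi)$ is null or full. Duffin and Schaeffer~\cite{DS} found that the simpler series is not decisive in general, and they conjectured the following statement, which remained open for almost eighty years.

\begin{kmt}[\cite{KM}]
  For every approximating function $\psi$, we have $\lambda(W(\psi))=0$ if~\eqref{eq:series} converges and $\lambda(W(\psi))=1$ if it diverges.
\end{kmt}

\subsection{Fractal measures}

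Mahler~\cite{Mahler} raised the problem of approximating points of the middle-third Cantor set, and Kleinbock, Lindenstrauss, and Weiss~\cite{KLW} asked for analogues of Khintchine's Theorem for fractal measures. Khalil and L\"uthi~\cite{KL} obtained one for certain rational self-similar measures of large dimension. B\'enard, He, and Zhang then removed all restrictions.

\begin{bhz}[\cite{BHZ}]
  Let $\mu$ be a non-atomic self-similar probability measure on the line, viewed modulo $1$. Then $\mu(W(\psi))=\lambda(W(\psi))$ for every non-increasing approximating function $\psi$.
\end{bhz}

Dimension plays no part in this theorem: it applies to sets of arbitrarily small positive dimension. The results we know of that allow non-monotonic $\psi$ confine the denominators to a sparse sequence. Thus Levesley, Salp, and Velani~\cite{LSV} treat powers of $3$ on the Cantor set, and Pollington, Velani, Zafeiropoulos, and Zorin~\cite{PVZZ} treat lacunary and similar sequences for measures with Fourier decay.

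Let us call a Borel probability measure $\mu$ on $\TT$ a \emph{Duffin--Schaeffer measure} if
\begin{equation*}
  \mu(W(\psi))=\lambda(W(\psi))\quad\textrm{for every approximating function }\psi.
\end{equation*}
The non-monotonic form of the problem of Mahler and Kleinbock--Lindenstrauss--Weiss asks which fractals carry such a measure. Two basic cases of it are these. Does the Cantor set carry one? And how small can the dimension be? We answer both.

The negative answers are elementary, and the first of them may well be folklore. It covers all missing-digit sets, however close their dimension is to $1$.

\begin{theorem}\label{thm:cantor}
  Let $b\geq2$ be an integer and let $K\neq\TT$ be a closed set with $bK\subset K$. There is an approximating function $\psi$ for which~\eqref{eq:series} diverges, and yet \textbf{no} point of $K$ lies in $W(\psi)$.
\end{theorem}

Below dimension $1/2$, each half of the dichotomy fails for reasons of size alone. Write $N(E,\rho)$ for the least number of arcs of length $\rho$ that cover $E$.

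\begin{theorem}\label{thm:small}
  Let $E\subset\TT$.
  \begin{enumerate}[(i)]
  \item If $E$ has zero $\frac12$-dimensional Hausdorff measure, then there is an approximating function $\psi$ for which $\sum_q\psi(q)$ converges, and yet \textbf{every} irrational point of $E$ lies in $W(\psi)$.
  \item If $\liminf_{\rho\to0}\rho^{1/2}N(E,\rho)=0$, then there is an approximating function $\psi$ for which~\eqref{eq:series} diverges, and yet \textbf{no} point of $E$ lies in $W(\psi)$.
  \end{enumerate}
\end{theorem}

In particular, both halves fail for every non-atomic self-similar measure on a set of dimension less than $1/2$. Our main result is that the exponent $1/2$ cannot be raised in either part.

\begin{theorem}\label{thm:main}
  There is a Duffin--Schaeffer measure whose support has Hausdorff dimension and lower box dimension equal to $1/2$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
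  The least Hausdorff dimension of a Borel set that carries a Duffin--Schaeffer measure is exactly $1/2$.
\end{corollary}

\begin{remark*}
  The difficulty in Theorem~\ref{thm:main} lies in the order of the quantifiers. If $\psi$ is given first, then by Fubini's Theorem almost every translate of any measure will do. Here the measure comes first, and $\psi$ may be tailored to it.
\end{remark*}

We build the measure by repeatedly keeping about $M^{1/2+\eps}$ random intervals of length $1/M$. Random constructions of this general kind are a familiar way to imitate Lebesgue measure on a family of test sets; see~\cite{LP,SS}. Our family, the unions of the sets $A_q(\psi)$, is too large for a direct union bound. For denominators up to a power of $M$, we show that a second-moment minorant of such a union can be recovered from a sample of roughly $M^{1/2}$ denominators. This is a quadratic version of Maurey's empirical method~\cite{Pisier}. For larger denominators we show by arithmetic means that overlaps cannot accumulate on the chosen intervals. The two deep results that we quote are the overlap bound of Koukoulopoulos and Maynard~\cite{KM} and the estimate of Duke, Friedlander, and Iwaniec~\cite{DFI} for Kloosterman fractions.

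\section{Proofs of Theorems~\ref{thm:cantor} and~\ref{thm:small}: Counterexamples}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cantor}}]
  Fix an odd prime $p\nmid b$ and write $b^{p-1}=1+p^{k_0}u$ with $p\nmid u$. For $k>k_0$, the powers of $b^{p-1}$ modulo $p^k$ run through all residues that are $1$ modulo $p^{k_0}$. So if $p\nmid a$, the orbit of $a/p^k$ under multiplication by $b$ contains $a/p^k+p^{k_0-k}\ZZ$. The complement of $K$ contains an arc, so for large $k$ no such orbit lies in $K$. Fix such a $k$. Then there is a $c\in(0,1/2]$ such that every reduced fraction $a/p^k$ is at distance at least $c$ from $K$.

  Let $\psi(q)=c$ if $q=b^np^k$ with $n\geq1$, and $\psi(q)=0$ otherwise. The ratio $\varphi(q)/q$ is constant on these $q$, so~\eqref{eq:series} diverges. If $x\in A_q(\psi)$ with $q=b^np^k$, then $b^nx$ is closer than $c$ to a reduced fraction $a/p^k$. Hence $b^nx\notin K$, and so $x\notin K$.
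\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:small}}]
  For (i), choose arcs $I_j$ of positive length with $\sum_j\abs{I_j}^{1/2}\leq1/4$, in such a way that each point of $E$ lies in infinitely many of them. Let $x_j$ be the center of $I_j$. Dirichlet's Theorem gives coprime $a_j,q_j$ with $1\leq q_j\leq\abs{I_j}^{-1/2}$ and $\abs{q_jx_j-a_j}\leq\abs{I_j}^{1/2}$. Then
  \begin{equation*}
    \abs{q_jx-a_j}<2\abs{I_j}^{1/2}\quad\textrm{for all }x\in I_j.
  \end{equation*}
  Let $\psi(q)=\sum_{j:\,q_j=q}2\abs{I_j}^{1/2}$, so that $\sum_q\psi(q)\leq1/2$. Since $\abs{I_j}\to0$, the arcs containing an irrational $x\in E$ must give infinitely many different $q_j$. Therefore $x\in W(\psi)$.

  For (ii), take integers $Q_1\geq2$ and $Q_{i+1}\geq2Q_i$ with $N(E,Q_i^{-2})=o(Q_i)$. Reduced fractions with denominators in $(Q_i,2Q_i]$ are at least $(2Q_i)^{-2}$ apart, so only $o(Q_i)$ of them come within $Q_i^{-2}$ of $E$. Discard their denominators, and let $\psi(q)=1/Q_i$ for the remaining $q\in(Q_i,2Q_i]$. Let $\psi$ vanish elsewhere. Then no $A_q(\psi)$ meets $E$, while the $i$th block contributes $6/\pi^2+o(1)$ to~\eqref{eq:series}.
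\end{proof}

\begin{corollary}\label{cor:lower}
  A Duffin--Schaeffer measure vanishes on every Borel set of zero $\frac12$-dimensional Hausdorff measure.
\end{corollary}

\begin{proof}[\textbf{Proof}]
  For $\psi(q)=1/(2q)$ the series~\eqref{eq:series} diverges and $W(\psi)$ contains no rational. So the rationals have measure zero. Now apply Theorem~\ref{thm:small}(i).
\end{proof}

Corollary~\ref{cor:threshold} follows from this and Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}: A measure of dimension one half}\label{sec:main}

We first fix some language. For $q\in\NN$ and $\delta>0$, let
\begin{equation*}
  \chi_{q,\delta}(x)=\#\set*{a\in\ZZ:(a,q)=1,\ \abs{x-a/q}<\delta}.
\end{equation*}
This is a function on $\TT$ with integral $2\varphi(q)\delta$, and it is an indicator function when $\delta\leq1/(2q)$. A measure $\nu$ is \emph{$C$-fair} if
\begin{equation*}
  \int\chi_{q,\delta}\,d\nu\leq C\int\chi_{q,\delta}\,d\lambda\quad\textrm{for all }q\in\NN\textrm{ and all }\delta>0.
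\end{equation*}

An \emph{$M$-cell} is an arc $[j/M,(j+1)/M)$ with $j\in\ZZ$, and an \emph{$M$-set} is a union of $M$-cells. An \emph{$M$-measure} is a probability measure with a density that is constant on each $M$-cell. This density is at most $M$.

A \emph{system} $\calS$ is a finite set of denominators $q\geq2$, each equipped with a radius $\delta_q$, such that
\begin{equation}\label{eq:system}
  \delta_q\in2^{\ZZ},\qquad\frac{1}{(q\log q)^2}\leq\delta_q\leq\frac1{6q},\qquad m(\calS):=\sum_{q\in\calS}m_q\leq2,
\end{equation}
where $m_q=2\varphi(q)\delta_q$. Given a system, we write $\chi_q=\chi_{q,\delta_q}$ and
\begin{equation*}
  S=\sum_{q\in\calS}\chi_q,\qquad U=\set{x:S(x)>0},\qquad\Omega(\calS)=\int\parens[\Big]{\sum_{q\in\calS}\chi_{q,3\delta_q}}^2d\lambda.
\end{equation*}
Notice that for every real $t$,
\begin{equation}\label{eq:minorant}
  2tS-t^2S^2\leq\bone_U.
\end{equation}
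Finally, $B=10^5$ throughout.

The theorem is deduced from two propositions, which are proved in~\S\ref{sec:sampling} and~\S\ref{sec:overlaps}. The first thins out a measure without losing much of any set $U$ whose denominators are at most $M^B$.

\begin{proposition}\label{prop:sampling}
  Let $\nu$ be a $C$-fair $M'$-measure, where $C\geq1$, and let $\eps,\eta\in(0,1/10)$. For every sufficiently large multiple $M$ of $M'$ there is an $M$-measure $\nu'$ with the following properties.
  \begin{enumerate}[(a)]
  \item It is carried by at most $\lceil M^{1/2+\eps}\rceil$ of the $M$-cells, each of positive $\nu$-measure.
  \item We have $\abs{\nu'(J)-\nu(J)}\leq\eta$ for every arc $J$.
  \item It is $(C+\eta)$-fair.
  \item For every system with denominators at most $M^B$, every $M'$-set $Y$, and every $t\geq\eta$ with $1/t\in\NN$,
    \begin{equation*}
      \nu'(U\cap Y)\geq\int_Y\parens*{2tS-t^2S^2}\,d\nu-\eta.
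    \end{equation*}
  \end{enumerate}
\end{proposition}

The second says that beyond $M^B$, fairness alone is enough to control both moments of $S$.

\begin{proposition}\label{prop:overlaps}
  Let $M$ exceed a suitable absolute constant, and let $\nu$ be a $2$-fair $M$-measure. For every system with denominators greater than $M^B$ and every $M$-set $Y$,
  \begin{equation*}
    \int_YS\,d\nu\geq\frac12\,m(\calS)\,\nu(Y)\qquad\textrm{and}\qquad\int S^2\,d\nu\ll\Omega(\calS)+\frac1M,
  \end{equation*}
  with an absolute implied constant.
\end{proposition}

To bound $\Omega(\calS)$ we use the main estimate in the proof of the Duffin--Schaeffer Conjecture.

\begin{kmo}[{\cite[\S5]{KM}}]
  Let $\psi:\NN\to[0,1/2]$. If $1\leq\sum_{X\leq q\leq X'}\varphi(q)\psi(q)/q\leq2$, then
  \begin{equation*}
    \sum_{X\leq q,r\leq X'}\lambda\parens*{A_q(\psi)\cap A_r(\psi)}\ll1,
  \end{equation*}
  uniformly in $X$ and $X'$.
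\end{kmo}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
  Let $\mu_0=\lambda$, regarded as a $1$-fair $M_0$-measure for a large integer $M_0$. Given $\mu_{n-1}$ and $M_{n-1}$, apply Proposition~\ref{prop:sampling} with
  \begin{equation*}
    \eps=\frac1{n+10},\qquad\eta=\eta_n:=M_{n-1}^{-4B},
  \end{equation*}
  to obtain a multiple $M_n\geq M_{n-1}^{5B}$ of $M_{n-1}$ and an $M_n$-measure $\mu_n$. Since $\sum_n\eta_n<1$, every $\mu_n$ is $2$-fair. By (b), the $\mu_n$ converge to a probability measure $\mu$ with
  \begin{equation}\label{eq:disc}
    \abs{\mu(J)-\mu_n(J)}\leq2M_n^{-4B}\quad\textrm{for every arc }J.
  \end{equation}
  By (a), the supports of the $\mu_n$ are nested, and the support of $\mu$ has lower box dimension at most $1/2$. Once we know that $\mu$ is a Duffin--Schaeffer measure, Corollary~\ref{cor:lower} will show that both dimensions in the theorem equal $1/2$.

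  Each $\chi_{q,\delta}$ is a finite sum of indicator functions of arcs, so~\eqref{eq:disc} shows that $\mu$ is $2$-fair. The Borel--Cantelli Lemma now gives $\mu(W(\psi))=0$ whenever~\eqref{eq:series} converges.

  Suppose that~\eqref{eq:series} diverges and that $\mu(W(\psi))<1$. Then for some $q_0$ the set
  \begin{equation*}
    Z=\TT\setminus\bigcup_{q\geq q_0}A_q(\psi)
  \end{equation*}
  has measure $\mu(Z)=:z>0$. We will reach a contradiction.

  For each $q\geq\max(q_0,2)$ with $\psi(q)>0$, let $\delta_q$ be the largest power of $2$ with $3\delta_q\leq\psi(q)/q$. Then
  \begin{equation*}
    \frac13\cdot\frac{\varphi(q)\psi(q)}{q}\leq m_q\leq\frac23\cdot\frac{\varphi(q)\psi(q)}{q}.
  \end{equation*}
  Call $q$ \emph{usable} if moreover $\delta_q\geq(q\log q)^{-2}$. The sum of $m_q$ over the other $q$ converges. Choose ranges $[X_i,X_i']$, for $i=1,2,\dots$, on each of which the terms of~\eqref{eq:series} add up to a number in $[1,2]$. We take them beyond $M_0^B$, and so far apart that no interval $(M_{n-1}^B,M_n^B]$ meets two of them. Let $T_i$ be the set of $n$ for which this interval meets the $i$th range, and for $n\in T_i$ let $\calS_n$ be the system of usable $q$ in the intersection. For large $i$, the overlap bound and the choice of the ranges give
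  \begin{equation}\label{eq:ranges}
    \sum_{n\in T_i}m(\calS_n)\geq\frac14\qquad\textrm{and}\qquad\sum_{n\in T_i}\Omega(\calS_n)\ll1.
  \end{equation}

  Let $U_n$ be the set $U$ belonging to $\calS_n$. It misses $Z$, and it is a union of at most $M_n^{2B}$ arcs. Let $Y_n$ be the union of the $M_{n-1}$-cells that meet $Z$. The sets $Y_n$ decrease, and~\eqref{eq:disc} shows that $\mu_{n-1}(Y_n)\geq z/2$ for large $n$. Fix $t$ with $1/t\in\NN$, to be specified shortly. For large $n$, we apply Proposition~\ref{prop:sampling}(d) at the $n$th step and Proposition~\ref{prop:overlaps} to $\mu_{n-1}$. Then we pass from $\mu_n$ to $\mu$ by~\eqref{eq:disc}. This gives
  \begin{equation}\label{eq:gain}
    \mu(U_n\cap Y_n)\geq\frac{tz}{2}\,m(\calS_n)-O\parens*{t^2\Omega(\calS_n)}-O\parens*{M_{n-1}^{-1}}.
  \end{equation}

  Almost all of this mass lies outside $Y_{n+2}$. Indeed, an $M_{n+1}$-cell that meets both $Z$ and $U_n$ has a boundary point of $U_n$ in its closure. There are at most $4M_n^{2B}$ such cells, and by~\eqref{eq:disc} each has $\mu$-measure at most $M_n/M_{n+1}+2M_n^{-4B}$. Hence $\mu(U_n\cap Y_{n+2})\ll M_n^{-2B}$, and~\eqref{eq:gain} remains true with $\mu(Y_n\setminus Y_{n+2})$ on the left. Summing and using~\eqref{eq:ranges}, we find
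  \begin{equation*}
    \sum_{n\in T_i}\mu(Y_n\setminus Y_{n+2})\geq\frac{tz}{8}-O(t^2)-o(1)\quad\textrm{as }i\to\infty.
  \end{equation*}
  If $t$ is small enough, the right side exceeds $tz/16$ for all large $i$. But the sets $T_i$ are disjoint, and $\sum_n\mu(Y_n\setminus Y_{n+2})\leq2$. This contradiction completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:sampling}: Random sampling}\label{sec:sampling}

Write $\avg{h}_I$ for the Lebesgue average of a function $h$ over a cell $I$, and $d(q)$ for the number of divisors of $q$. We will use the standard bounds $d(q)=q^{o(1)}$ and $q/\varphi(q)\ll\log\log3q$ without comment. Let $\calN_{q,r}(\Delta)$ be the set of integer pairs $(a,b)$, taken modulo the vector $(q,r)$, for which
\begin{equation*}
  \gcd(a,q)=\gcd(b,r)=1\qquad\textrm{and}\qquad0<\abs*{\frac aq-\frac br}<\Delta.
\end{equation*}
When $q\neq r$ the lower bound is automatic, because the fractions are reduced.

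\begin{lemma}\label{lem:basic}
  Let $I$ be an $M$-cell and let $\delta,\delta'>0$.
  \begin{enumerate}[(i)]
  \item For every $q$, we have $\avg{\chi_{q,\delta}}_I\leq2q\delta+\min(2\delta M,1)$.
  \item If $q>M^3$, then $\avg{\chi_{q,\delta}}_I=\parens*{1+O(M^{-1/2})}\,2\varphi(q)\delta$.
  \item If $q\neq r$, then $\int\chi_{q,\delta}\,\chi_{r,\delta'}\,d\lambda\leq8qr\delta\delta'$.
  \end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
  We have $\chi_{q,\delta}\leq2q\delta+1$ everywhere, and
  \begin{equation*}
    \avg{\chi_{q,\delta}}_I=M\int_{-\delta}^{\delta}\#\set*{a\bmod q:(a,q)=1,\ a/q+y\in I}\,dy.
  \end{equation*}
  The integrand is at most $q/M+1$, which proves (i). By M\"obius inversion it also equals $\varphi(q)/M+O(d(q))$. Since $d(q)/\varphi(q)\ll q^{-1/2}$, this proves (ii).

  For (iii), let $g=\gcd(q,r)$. The form $ar-bq$ takes only values divisible by $g$, and it takes each of them $g$ times modulo $(q,r)$. Hence $\#\calN_{q,r}(\Delta)\leq2qr\Delta$. Two intervals can overlap only if their centers come from $\calN_{q,r}(2\max(\delta,\delta'))$, and then the overlap has length at most $2\min(\delta,\delta')$.
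\end{proof}

Let $[y]=\min(1,\max(0,y))$. Given a system and $t\in(0,1]$, define a function of the $M$-cell $I$ by
\begin{equation*}
  \phi(I)=\big[\,2t\avg{S}_I-t^2\avg{S^2}_I\,\big].
\end{equation*}
By~\eqref{eq:minorant},
\begin{equation}\label{eq:sandwich}
  \avg{2tS-t^2S^2}_I\leq\phi(I)\leq\avg{\bone_U}_I.
\end{equation}
The next lemma is where the exponent $1/2$ comes from.

\begin{lemma}\label{lem:entropy}
  Fix $\eps\in(0,1/10)$ and $t\in(0,1]$. For large $M$ there is a family $\calF$ of functions from the $M$-cells to $[0,1]$, with
  \begin{equation*}
    \log\#\calF\ll M^{1/2+3\eps/4}\log M,
  \end{equation*}
  such that for every system with denominators at most $M^B$, the function $\phi$ is uniformly within $O(t^{-2}M^{-\eps/8})$ of a convex combination of members of $\calF$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Put $k=M^{1/2+\eps/2}$ and $\tau=M^{-\eps/2}$. Given a system, let $\pi_q=\min(1,km_q)$, and call $q$ \emph{light} if $\pi_q<1$. Select each $q\in\calS$ independently with probability $\pi_q$. Let $w_q=1/\pi_q$ if $q$ is selected and $w_q=0$ otherwise. Thus $w_q$ has mean $1$. Its variance is at most $1/\pi_q$, and is zero unless $q$ is light.

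  Fix a cell $I$, and abbreviate $\gamma_{qr}=\avg{\chi_q\chi_r}_I$, $u=\avg{S}_I$, and $v=\avg{S^2}_I$. We estimate $u$ and $v$ by
  \begin{equation*}
    u'=\sum_qw_q\gamma_{qq}\qquad\textrm{and}\qquad v'=u'+\sum_{q\neq r}w_qw_r\gamma_{qr},
  \end{equation*}
  and we put $\phi'(I)=[2tu'-t^2v']$. The function $\phi'$ depends only on the selected pairs $(q,\delta_q)$. Expanding in the independent mean-zero variables $w_q-1$ gives
  \begin{equation}\label{eq:variance}
    \EE(u'-u)^2+\EE(v'-v)^2\ll\sum_{q\textrm{ light}}\frac{\avg{\chi_qS}_I^2}{\pi_q}+\sum_{\substack{q,r\textrm{ light}\\q\neq r}}\frac{\gamma_{qr}^2}{\pi_q\pi_r}.
  \end{equation}

  If $q\neq r$ are light, then $\gamma_{qr}\leq M\int\chi_q\chi_r\,d\lambda$, so Lemma~\ref{lem:basic}(iii) gives
  \begin{equation*}
    \frac{\gamma_{qr}}{\pi_q\pi_r}\leq\frac{2M}{k^2}\cdot\frac{qr}{\varphi(q)\varphi(r)}\leq\tau.
  \end{equation*}
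  Therefore the second sum in~\eqref{eq:variance} is at most $\tau v$. If $q$ is light, then the lower bound for $\delta_q$ in~\eqref{eq:system} forces $1/q\ll(\log M)^3/k$. By Lemma~\ref{lem:basic}(i),
  \begin{equation*}
    \frac{\gamma_{qq}}{\pi_q}\leq\frac{q}{\varphi(q)}\cdot\frac1k\parens*{1+\frac Mq}\leq\tau.
  \end{equation*}
  Now consider the Gram matrix of the functions $\chi_q/\sqrt{\pi_q}$, with $q$ light, for the inner product $\avg{hh'}_I$. We have just shown that its diagonal entries are at most $\tau$, and that its off-diagonal part has Hilbert--Schmidt norm at most $\sqrt{\tau v}$. So its operator norm is at most $\tau+\sqrt{\tau v}$, and the first sum in~\eqref{eq:variance} is at most $(\tau+\sqrt{\tau v})\,v$. Altogether,
  \begin{equation}\label{eq:l1}
    \EE\abs{u'-u}+\EE\abs{v'-v}\ll\tau^{1/4}(1+v).
  \end{equation}

  We deduce that $\EE\abs{\phi'(I)-\phi(I)}\ll t^{-2}\tau^{1/4}$. If $v\leq16/t^2$, this is immediate from~\eqref{eq:l1}. If $v>16/t^2$, then $u\leq\sqrt v$ implies $2tu-t^2v\leq-t^2v/2$. In that case $\phi(I)=0$, while~\eqref{eq:l1} and Markov's inequality show that $\phi'(I)\neq0$ with probability $O(t^{-2}\tau^{1/4})$.

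  Let $\calF$ consist of all the functions $\phi'$ that arise from at most $kM^{\eps/4}$ selected pairs. There are at most $M^{B+1}$ possible pairs $(q,\delta_q)$, so $\calF$ has the stated size. The expected number of selected pairs is at most $2k$, so $\phi'\in\calF$ with probability at least $1-2M^{-\eps/4}$. The expectation of $\phi'$ conditioned on this event is the required convex combination.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sampling}}]
  Let $N=\lceil M^{1/2+\eps}\rceil$ and $L=M^{1/2-\eps/4}$. All asymptotic notation in this proof refers to $M\to\infty$ with $\nu,M',C,\eps,\eta$ fixed.

  Call an $M$-cell \emph{forbidden} if it meets an interval $\abs{x-a/q}<L/(qM)$ with $q\leq L$. The forbidden cells have total length at most $4L^2/M=o(1)$, so their total $\nu$-measure is $o(1)$. Let $\tilde\nu$ be $\nu$ conditioned on the other cells. Draw $N$ cells independently with the probabilities given by $\tilde\nu$, and let $\nu'$ be the average of the normalized Lebesgue measures on them. Property (a) holds by construction. We show that each of the others holds with probability $1-o(1)$.

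  For a function $h$ from the $M$-cells to $[0,1]$, Hoeffding's inequality says that
  \begin{equation*}
    \abs*{\int h\,d\nu'-\int h\,d\tilde\nu}\leq\frac\eta4
  \end{equation*}
  with probability at least $1-2\exp(-N\eta^2/8)$. Apply this to the indicator functions of all arcs made up of $M$-cells. Apply it also to all products $\bone_Y\phi'$, where $Y$ and $t$ are as in (d) and $\phi'$ belongs to the corresponding family from Lemma~\ref{lem:entropy}. That makes $\exp(o(N))$ functions, so with probability $1-o(1)$ all of them satisfy
  \begin{equation*}
    \abs*{\int h\,d\nu'-\int h\,d\nu}\leq\frac\eta2.
  \end{equation*}
  Approximating an arbitrary arc from inside and outside by cells gives (b). Taking convex combinations gives $\int_Y\phi\,d\nu'\geq\int_Y\phi\,d\nu-\eta$ for all the systems in question. Since $\nu$ and $\nu'$ are both $M$-measures, (d) follows from~\eqref{eq:sandwich}.

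  For (c), it is enough to show that $\nu'$ is $(C+o(1))$-fair. Lemma~\ref{lem:basic}(ii) takes care of $q>M^3$, and the bound $\chi_{q,\delta}\leq\varphi(q)(2\delta+1)$ takes care of $\delta\geq M$. If $q\leq M^3$, then a fraction $a/q$ and an endpoint of a cell either coincide or are at least $M^{-4}$ apart. So $\delta^{-1}\avg{\chi_{q,\delta}}_I$ is independent of $\delta$ for $\delta\leq M^{-5}$. By monotonicity in $\delta$, it remains to treat $q\leq M^3$ and $\delta$ in a geometric progression of ratio $1+1/\log M$ spanning $[M^{-5},M]$. There are $O(M^4)$ such pairs.

  If $q\leq L$ and $q\delta\leq L/M$, then $\chi_{q,\delta}$ is supported on forbidden cells, and its $\nu'$-integral is zero. In every other case Lemma~\ref{lem:basic}(i) gives, with $m=2\varphi(q)\delta$,
  \begin{equation*}
    \avg{\chi_{q,\delta}}_I\leq D:=m\cdot\frac q{\varphi(q)}\parens*{1+\frac ML}\quad\textrm{for every cell }I.
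  \end{equation*}
  So $\int\chi_{q,\delta}\,d\nu'$ is the average of $N$ independent variables with values in $[0,D]$ and mean at most $(C+o(1))m$. By Chernoff's inequality, the probability that it exceeds this bound by a factor $1+1/\log M$ is at most
  \begin{equation*}
    \exp\parens*{-\frac{Nm}{3D(\log M)^2}}\leq\exp\parens*{-M^{\eps/2}}.
  \end{equation*}
  A union bound finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:overlaps}: Overlaps of large denominators}\label{sec:overlaps}

We need to know where on the circle the pairs in $\calN_{q,r}(\Delta)$ are located. They need not be equidistributed: if $r=q+1$ and $q\Delta$ is small, then they all lie near $0$. The first lemma shows that when $qr\Delta$ is large, clustering of this kind around rationals is the only possible irregularity, and fairness is exactly what controls it.

Put $\kappa=1/2000$. For a Lipschitz function $F$ on $\TT$, let $\norm F=\norm F_\infty+\norm{F'}_\infty$.

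\begin{lemma}\label{lem:many}
  Let $q>r$ and suppose that $V:=qr\Delta\geq q^\kappa$. There is a function $\omega$, which is a linear combination with non-negative coefficients of the constant $1$ and of functions $\chi_{\ell,w}$, such that for every Lipschitz $F$,
  \begin{equation*}
    \sum_{(a,b)\in\calN_{q,r}(\Delta)}F\parens*{\frac aq}=\int F\omega\,d\lambda+O\parens*{\norm F\,Vq^{-\kappa/3}}.
  \end{equation*}
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Let $H=q^{\kappa/2}$. By Dirichlet's Theorem there are coprime integers $n,n'$ with
  \begin{equation*}
    1\leq n\leq q/H\qquad\textrm{and}\qquad\abs\ell\leq H,\quad\textrm{where }\ell=nr-n'q.
  \end{equation*}
  Partition $\ZZ^2$ into the lines $\set{(a+sn,b+sn'):s\in\ZZ}$. They are indexed by the integer $k=n'a-nb$. Call a point $(a,b)$ \emph{good} if $\gcd(a,q)=\gcd(b,r)=1$. For $e\mid q$ and $e'\mid r$, the integers $s$ with $e\mid a+sn$ and $e'\mid b+sn'$ form a residue class or the empty set. So by M\"obius inversion there is a density $\sigma_k\geq0$ such that any interval of length $T$ contains
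  \begin{equation}\label{eq:sieve}
    \sigma_kT+O\parens*{d(q)d(r)}
  \end{equation}
  values of $s$ giving good points on the $k$th line. The condition defining $\calN_{q,r}(\Delta)$ is that $(a,b)$ be good and that $j=ar-bq$ satisfy $\abs j<V$.

  Suppose first that $\ell=0$. Then $(q,r)=g(n,n')$ as vectors, where $g=q/n\geq H$. The value of $j$ is constant on each line, and is a multiple of $g$ that determines the line. No good point has $j=0$, so at most $2V/g$ lines contribute. On each of them $s$ runs modulo $g$, and $a/q$ goes once around the circle in steps of $1/g$. By~\eqref{eq:sieve} and partial summation, the line contributes $\sigma_kg\int F\,d\lambda+O(d(q)d(r)\norm F)$. Adding up proves the lemma with a constant $\omega$.

  Suppose now that $\ell\neq0$. Translation by $(q,r)$ changes $k$ by $-\ell$, so we must take one full line for each residue $k$ modulo $\ell$. The identity $nj=a\ell+qk$ shows that $\abs j<V$ if and only if
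  \begin{equation*}
    \abs*{\frac aq+\frac k\ell}<w:=\frac{nV}{q\abs\ell}.
  \end{equation*}
  Along the line, $a/q$ moves in steps of $n/q$. By~\eqref{eq:sieve} and partial summation, the line contributes
  \begin{equation*}
    \frac{q\sigma_k}{n}\int_{-w}^wF\parens*{y-\frac k\ell}\,dy+O\parens*{d(q)d(r)\norm F(1+w)}.
  \end{equation*}
  Since $\abs\ell(1+w)\leq H+V/H\leq2V/H$, the total error is acceptable.

  It remains to see that $\sigma_k$ depends only on $\gcd(k,\ell)$. Once that is known, grouping the fractions $-k/\ell$ by their reduced denominators writes the main term as $\int F\omega\,d\lambda$, where $\omega$ is a non-negative combination of the $\chi_{\ell',w}$ with $\ell'\mid\ell$.

  Translation by $(q,r)$ preserves goodness, so $\sigma_k$ has period $\abs\ell$. Multiplication of $(a,b)$ by an integer $u$ coprime to $qr$ also preserves goodness, and $s\mapsto us$ permutes the residues modulo $qr$. Hence $\sigma_{uk}=\sigma_k$. Finally, if $\gcd(k,\ell)=\gcd(k',\ell)$, then $k'\equiv uk\pmod\ell$ for some unit $u$ modulo $\ell$, and this unit has a representative coprime to $qr$.
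\end{proof}

When $qr\Delta$ is small, a single pair of denominators has too few overlaps to be distributed in any useful sense. We average over the denominators instead, using the following estimate. Here $e(x)=e^{2\pi ix}$, and $\bar v$ is the inverse of $v$ modulo $u$.

\begin{dfi}[\cite{DFI}]
  Let $\alpha$ and $\beta$ be complex sequences supported on $(X,2X]$ and $(X',2X']$, and let $h\neq0$ be an integer. For every $\eps>0$,
  \begin{equation*}
    \sum_{\gcd(u,v)=1}\alpha_u\beta_v\,e\parens*{\frac{h\bar v}u}\ll_\eps\norm\alpha_2\norm\beta_2\parens*{\abs h+XX'}^{3/8}\parens*{X+X'}^{11/48+\eps}.
  \end{equation*}
\end{dfi}

\begin{lemma}\label{lem:few}
  Let $\calQ$ and $\calR$ be sets of integers in $[1,2Q]$, and let $\Delta\leq Q^{-2+4\kappa}$. For every integer $\xi$ with $0<\abs\xi\leq Q^\kappa$,
  \begin{equation*}
    \sum_{q\in\calQ}\sum_{r\in\calR}\ \sum_{(a,b)\in\calN_{q,r}(\Delta)}e\parens*{\frac{\xi a}q}\ll Q^{2-1/48+14\kappa}.
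  \end{equation*}
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Remove the coprimality conditions by M\"obius inversion. The sum becomes
  \begin{equation*}
    \sum_{u_0,v_0\leq2Q}\alpha_{u_0}\beta_{v_0}\sum_{\substack{(a,b)\bmod(u_0,v_0)\\0<\abs{a/u_0-b/v_0}<\Delta}}e\parens*{\frac{\xi a}{u_0}}.
  \end{equation*}
  Here $\alpha_{u_0}$ is the sum of the M\"obius function at $q/u_0$ over the multiples $q\in\calQ$ of $u_0$, and $\beta_{v_0}$ is formed from $\calR$ in the same way. In particular $\abs{\alpha_{u_0}}\leq2Q/u_0$ and $\abs{\beta_{v_0}}\leq2Q/v_0$.

  Write $u_0=gu$ and $v_0=gv$ with $u,v$ coprime, and put $j=av-bu$. The inner condition reads $0<\abs j<\Delta guv$. It forces
  \begin{equation*}
    \abs j\leq4Q^{4\kappa}\qquad\textrm{and}\qquad u,v>\tfrac12Q^{1-4\kappa},
  \end{equation*}
  and in this range the coefficients are $O(Q^{4\kappa})$. For given $j$, the numerator $a$ runs over the $g$ residues modulo $gu$ that are congruent to $j\bar v$ modulo $u$. The sum over them vanishes unless $g\mid\xi$. So the whole expression equals
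  \begin{equation*}
    \sum_{g\mid\xi}g\sum_{0<\abs j\leq4Q^{4\kappa}}\ \sum_{\substack{\gcd(u,v)=1\\v>\abs j/(\Delta gu)}}\alpha_{gu}\beta_{gv}\,e\parens*{\frac{(\xi j/g)\,\bar v}u},
  \end{equation*}
  with $u$ and $v$ restricted to $(\frac12Q^{1-4\kappa},2Q/g]$.

  To separate the variables, note that for $v\leq2Q$ and $y\geq0$,
  \begin{equation*}
    \bone_{v>y}=\int_{-1/2}^{1/2}e(v\theta)\sum_{y<s\leq2Q}e(-s\theta)\,d\theta.
  \end{equation*}
  The inner sum is $O(\min(Q,1/\abs\theta))$ uniformly in $y$, so removing the condition $v>\abs j/(\Delta gu)$ costs a factor $O(\log2Q)$. After splitting $u$ and $v$ into dyadic ranges, the Duke--Friedlander--Iwaniec Bound shows that the sum over $u,v$ is
  \begin{equation*}
    \ll_\eps Q^{1+8\kappa}\cdot Q^{3/4+11/48+\eps}.
  \end{equation*}
  Summing over $g$ and $j$ contributes a further factor $O_\eps(Q^{5\kappa+\eps})$, and the lemma follows.
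\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:overlaps}}]
  The first assertion is immediate from Lemma~\ref{lem:basic}(ii). In the second, the diagonal terms contribute $\int S\,d\nu\leq2m(\calS)\leq2\Omega(\calS)$. It remains to bound the sum of $\int\chi_q\chi_r\,d\nu$ over $q\neq r$.

  Let $f$ be the density of $\nu$, and let
  \begin{equation*}
    F(x)=M\int_{-2/M}^{2/M}f(x+y)\,dy.
  \end{equation*}
  Then $\int F\,d\lambda=4$ and $\norm F\ll M^2$. Because $f$ is constant on $M$-cells, we have $f(x+y)\leq F(x)$ for $\abs y\leq1/M$. Also, the measure $F\,d\lambda$ is $16$-fair, since
  \begin{equation*}
    \int\chi_{\ell,w}F\,d\lambda\leq2M\min\parens*{w,\frac2M}\int\chi_{\ell,w+2/M}\,d\nu\leq16\cdot2\varphi(\ell)w.
  \end{equation*}

  For $q\neq r$ in the system, put $\delta=\min(\delta_q,\delta_r)$ and $\Delta=2\max(\delta_q,\delta_r)$. Then
  \begin{equation}\label{eq:pairs}
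    \int\chi_q\chi_r\,d\nu\leq2\delta\sum_{(a,b)\in\calN_{q,r}(\Delta)}F\parens*{\frac aq}.
  \end{equation}
  For each pair counted here, the shorter of the two intervals lies inside the threefold enlargement of the longer one. Therefore
  \begin{equation}\label{eq:lebesgue}
    \sum_{q\neq r}2\delta\cdot\#\calN_{q,r}(\Delta)\leq\Omega(\calS).
  \end{equation}
  So our task is to replace $F$ by a constant in~\eqref{eq:pairs}, at a total cost of $O(1/M)$.

  Split the system into \emph{blocks}, in each of which the radius is constant and the denominators lie in a range $(Q,2Q]$ with $Q$ a power of $2$. Consider two blocks $\calQ\subset(Q,2Q]$ and $\calR\subset(R,2R]$ with $Q\geq R$, possibly equal. The numbers $\delta$ and $\Delta$ depend only on the blocks.

  Suppose first that $QR\Delta\geq(2Q)^\kappa$. Take distinct denominators from the two blocks, and name them so that $q>r$. Lemma~\ref{lem:many} applies, and the function $\omega$ that it provides satisfies $\int F\omega\,d\lambda\leq16\int\omega\,d\lambda$ by fairness. Using the lemma once for $F$ and once for the constant $1$, we obtain
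  \begin{equation*}
    \int\chi_q\chi_r\,d\nu\leq32\delta\cdot\#\calN_{q,r}(\Delta)+O\parens*{M^2q^{-\kappa/3}\,qr\delta_q\delta_r}.
  \end{equation*}
  We have $qr\delta_q\delta_r\ll m_qm_r(\log\log q)^2$ and $q^{\kappa/4}\geq M^3$. So the error is $O(m_qm_r/M)$, and these errors add up to $O(1/M)$.

  Suppose now that $QR\Delta<(2Q)^\kappa$. By~\eqref{eq:system} we have $\Delta\gg(R\log R)^{-2}$. As $Q$ is large, it follows that $R\geq Q^{1-2\kappa}$, and then that $\delta\leq\Delta\leq Q^{-2+4\kappa}$. Let $P$ be the Fej\'er mean of $F$ of degree $\lfloor Q^\kappa\rfloor$. Its constant term is $4$, its other coefficients are at most $4$ in modulus, and
  \begin{equation*}
    \norm{F-P}_\infty\ll M^2Q^{-\kappa}\log Q.
  \end{equation*}
  Since $2Q>M^B$, this gives $F\leq P+1$. If $q$ belongs to both blocks, then $\calN_{q,q}(\Delta)$ is empty, so the condition $q\neq r$ may be ignored on the right side of~\eqref{eq:pairs}. Lemma~\ref{lem:few} now yields
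  \begin{equation*}
    \sum_{\substack{q\in\calQ,\ r\in\calR\\q\neq r}}\int\chi_q\chi_r\,d\nu\leq10\delta\sum_{q\in\calQ,\ r\in\calR}\#\calN_{q,r}(\Delta)+O\parens*{Q^{-1/48+19\kappa}}.
  \end{equation*}
  For each $Q$ there are $O((\log Q)^3)$ pairs of blocks, and $1/48-19\kappa>1/100$. Summing over the powers of two $Q>M^B/2$, these errors also add up to $O(1/M)$.

  In both cases the main terms are controlled by~\eqref{eq:lebesgue}, and the proposition is proved.
\end{proof}

\section{Discussion of more regular measures}

Corollary~\ref{cor:threshold} settles the question of dimension, but it does not classify the fractals that carry Duffin--Schaeffer measures. The scales $M_n$ in our construction are very far apart, and nothing is removed between them. So the proof says nothing about upper box dimension, and the measure it produces should not be expected to have any regularity.

\begin{question}
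  Is there an Ahlfors $s$-regular Duffin--Schaeffer measure for every $s\in(1/2,1)$?
\end{question}

For self-similar measures we have met two obstructions: small dimension, and invariance of the support under multiplication by an integer. We do not know what happens when neither is present.

\begin{question}
  Is a self-similar measure of dimension greater than $1/2$, with generic contraction ratios and translations, a Duffin--Schaeffer measure?
\end{question}

\end{document}
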